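\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb CP}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\pt}[1]{\par\smallskip\noindent{\bf (#1)}}

\begin{document}

\title{Higher differentials in twisted differential KO-theory}
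\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute differentials on every page of the Atiyah-Hirzebruch spectral sequence (AHSS) for KO-theory with twists of degree one and two. This extends the formulas of Grady and Sati for the $E_2$ and $E_3$ pages. For a class $x$ with integral coefficients and each $r$, we find the least integer $N_r$ such that $N_rx$ survives to $E_r$ for all spaces and twists. We then give $d_r(N_rx)$ in closed form, in terms of Steenrod operations and Pontrjagin powers of the twist. The formulas include the differential $d_5$ that closes the Bott period, and they determine the whole spectral sequence of the stable universal example. They also yield flat and geometric differentials of arbitrary length in twisted differential KO-theory. As applications, we obtain quantization conditions for type I fields and the sharp bounds, in every dimension, for the real and complex topological period-index problems.
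\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{GS}, Grady and Sati construct differential KO-theory twisted by a pair $\sigma=(\sigma_1,\sigma_2)\in H^1(X;\Z/2)\times H^2(X;\Z/2)$. Their main computational result identifies the first differentials in the AHSS
$$
E_2^{p,-m}=H^p\big(X;\pi_m(\KO)_{\sigma_1}\big)\Longrightarrow \KO^{p-m}_\sigma(X)\;.
$$
We call $E^{*,-m}_*$ \emph{row $m$}, so that $d_r$ goes from row $m$ to row $m+r-1$. The rows $m\equiv0\bmod 4$ have coefficients in the local system $\cZ$ of integers twisted by $\sigma_1$, and we call them \emph{integral}. The rows $m\equiv1,2\bmod 8$ have coefficients $\Z/2$, and the others vanish. Put
$$
\sS^i=Sq^i+\sigma_1Sq^{i-1}\;,\qquad D=\sS^2+\sigma_2\;,
$$
and let $\rho$ be reduction mod 2 and $\beta_e$ the Bockstein from $\cZ/e$ to $\cZ$. Then \cite[Prop. 18]{GS} reads\footnote{The term $\sigma_1Sq^1$ is left out of $d_3$ in \cite{GS}. This makes no difference, since $\sigma_1Sq^1y=\sS^1Sq^1y$ is killed by $\beta_2$.}
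\begin{equation}\label{GSformulas}
d_2=D\rho\ \text{ on row }8t\;,\qquad d_2=D\ \text{ on row }8t+1\;,\qquad d_3=\beta_2D\ \text{ on row }8t+2\;.
\end{equation}
Our goal is to continue this list to all pages, in both the topological and the differential theory.

\medskip
Twisted KO-theory goes back to Donovan and Karoubi \cite{DK}. The twisted action of the Steenrod squares behind \eqref{GSformulas} is studied by Hebestreit and Joachim \cite{HJ} and by Debray and Yu \cite{DY}. Recently Debray, Ye and Yu \cite{DYY} have constructed a map from the AHSS of a ko-module to its Adams spectral sequence. Without twists, the Postnikov tower of KO is described by Stong \cite{St}, and the differential $d_5$ is used in \cite{GS-KO}. We know of no earlier formulas for general twists beyond the $E_3$-page.

\medskip
The model for our result is Buchstaber's work \cite{Bu} on untwisted complex K-theory, which is closely related to Adams' integrality theorem \cite{Ad1}. A long differential is a cohomology operation of higher order, but Buchstaber showed that its value on a suitable multiple of a class is given by Steenrod powers. In twisted complex K-theory, the differentials leaving $H^0$ govern the period-index problem. Antieau and Williams \cite{AW2} bounded their orders by the exponents of the groups $H^*(K(\Z/n,2);\Z)$. Sharpness has been studied in dimension 6 \cite{AW1}, in dimension 8 \cite{Gu1}\cite{Gu2}, and at an odd prime $\ell$ up to dimension $2\ell+2$ \cite{CG}.

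\medskip
Our main result is Theorem \ref{thm-main}. For a class $x\in H^p(X;\cZ)$ in an integral row, it provides explicit integers $N_r$ such that $N_rx$ survives to $E_r$ and, whenever the target row is nonzero,
$$
d_r(N_rx)=\begin{cases}
\beta\Psi_k(x) & r=4k+1,\\
D(\sigma_2^{2j}\rho x) & r=4j+2,\\
\sS^1D(\sigma_2^{2j}\rho x) & r=4j+3.
\end{cases}
$$
Here $\Psi_k$ is the explicit $\Q/\Z$-valued operation \eqref{Psi} and $\beta$ is the Bockstein. There is no restriction on the space, the twist, the degree or the page. The integers $N_r$ are best possible. Up to a factor $2^{\pm1}$, the integer $N_{4k+2}$ is the denominator $24, 5760, 967680,\dots$ of the polynomial $\hat A_k$. On row $8t+4$ we have $N_5=1$, and so the four differentials between consecutive nonzero rows are \eqref{GSformulas} and
\begin{equation}\label{d5}
\pm d_5x=\beta_4\fP(\sigma_2)\cup x+\beta_2\big(Sq^4+\sigma_1Sq^3+\sigma_2Sq^2+\sigma_1\sigma_2Sq^1\big)\rho x+\beta_3P^1_3x\;,
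\end{equation}
where $\fP$ is the Pontrjagin square. Theorem \ref{thm-dual} gives dual formulas for the differentials from a $\Z/2$ row to an integral row. We also show that the universal example has no further differentials. A class may survive for reasons special to $X$. We then determine only a multiple of its differential, and in general no formula in primary operations can determine the differential itself (Remark \ref{rem-scope}).

\medskip
In the differential theory we obtain flat and geometric differentials of arbitrary length, extending \cite[Props. 19, 20]{GS}. The geometric differential $d_4$ turns out to contain a term $\frac{\omega_0}{16}\fP(\sigma_2)$ that is missing from \cite{GS}, and this changes the quantization condition for 4-forms.

\medskip
The proof has two ingredients. First, the theorem of Adams and Margolis \cite{AM} and the exactness properties of $Sq^1$ and $Sq^2$ found by Toda \cite{To} leave only a cyclic group of possible values for each differential. Second, the Riemann-Roch theorem \cite{AH} on complex projective spaces selects the value. That the fractional $\hat A$-genus of a non-Spin manifold is a twisted index is the point of view of Mathai, Melrose and Singer \cite{MMS}.

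\medskip
In Sec. \ref{Sec-ops} we define the integers and operations that appear in the formulas. We compute the cohomology of the universal example in Sec. \ref{Sec-coh} and set up the Riemann-Roch pairing in Sec. \ref{Sec-RR}. The topological differentials are identified in Sec. \ref{Sec-top}, and those of the refined theory in Sec. \ref{Sec-diff}. Sec. \ref{Sec-apps} contains the applications.

\section{The universal twisted class}

\subsection{Twists and cohomology operations}\label{Sec-ops}

Throughout, $X$ may be a CW pair. A class in $E_2$ \emph{survives to $E_r$} if it is a cycle for $d_2,\dots,d_{r-1}$. It is then a \emph{representative} of its image in $E_r$.

\begin{remark}[Two reductions]\label{rem-red}
Twists are labelled so that $\KO_\sigma(X)$ is the shifted KO-theory of the Thom space of $V$ when $\sigma=(w_1V,w_2V)$.
\pt{i} Let $L$ be the line bundle with $w_1L=\sigma_1$. The twisted Thom isomorphism \cite{DK}\cite{HJ} identifies the AHSS of $X$, up to a shift by one column, with that of the disk and sphere bundle pair of $L$ twisted by $(0,\sigma_2)$. On $E_2$ it is the product with the Thom class, which turns $\cZ$ into $\Z$ and $\sS^i$ into $Sq^i$. We use the same isomorphism to define the reduced powers $P^j_\ell$ on $H^*(X;\cZ)$. It therefore suffices to prove our formulas when $\sigma_1=0$.
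\pt{ii} Taking the product with $(D^{2s},S^{2s-1})$ shifts the AHSS by $2s$ columns and commutes with all operations below. We may therefore assume that the degree of a class is as large as we like.
\end{remark}

Put $a(n)=1$ for $n\equiv0\bmod8$ and $a(n)=2$ for $n\equiv4\bmod 8$. We choose the generator of $\pi_n\KO$ whose Pontrjagin character is $a(n)$. Let $\nu(k)$ be the 2-adic valuation of $k$ and $\alpha(k)$ the number of ones in its binary expansion. Let $\Pi_k$ be the set of odd primes $\ell$ with $(\ell-1)\mid 2k$.

\begin{definition}[The multiples]
For $k\geq1$ put
$$
m_k=2^{\nu(k)+2}\prod_{\ell\in\Pi_k}\ell\;,\qquad \mu_0=1\;,\qquad\mu_k=2m_k\,\mu_{k-1}\;.
$$
For $n\equiv0\bmod4$ and $r\geq2$ put
$$
e^n_r=\begin{cases}m_k& r=4k+1,\\ 2& n+r\equiv2,3\bmod8,\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad N^n_2=1\;,\qquad N^n_{r+1}=e^n_rN^n_r\;.
$$
\end{definition}

The third case occurs exactly when the target of $d_r$ on row $n$ is a zero row. Induction on $k$ gives
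\begin{equation}\label{Nmu}
\mu_k=2^{4k-\alpha(k)}\prod_{\ell\text{ odd prime}}\ell^{\lfloor 2k/(\ell-1)\rfloor}\;,\qquad\qquad
a(n)\,N^n_{4k+1}=2\mu_{k-1}\,a(n+4k)\;.
\end{equation}

If $y$ is a mod $e$ class and $t\in\Q/\Z$ satisfies $et=0$, we write $ty$ for the image of $y$ under $\Z/e\to\Q/\Z$, $1\mapsto t$. We write $\beta$ for the Bockstein from $\Q/\Z$ or $\R/\Z$ to $\Z$, so that $\beta_ey=\beta(\frac1ey)$. The same notation applies with local coefficients.

Recall the Pontrjagin square $\fP:H^{2i}(X;\Z/2^s)\to H^{4i}(X;\Z/2^{s+1})$, given on an integral cochain lift by $v\cup v+v\cup_1\delta v$. It reduces to the square mod $2^s$, and it is the square on integral classes. Its Bockstein satisfies \cite{Br}
\begin{equation}\label{Browder}
\rho\beta_4\fP(\sigma_2)=z:=Sq^2Sq^1\sigma_2+\sigma_2Sq^1\sigma_2\;,\qquad
\rho\beta_{2^{s+1}}\fP(v)=\rho v\cup\rho\beta_{2^s}v\quad(s\geq2)\;.
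\end{equation}
For $k=2^{\nu(k)}k'$, apply $\fP$ to $\sigma_2$ a total of $\nu(k)+1$ times and raise the result to the power $k'$. This defines
$$
\fP_k(\sigma_2)\in H^{4k}\big(X;\Z/2^{\nu(k)+2}\big)\;.
$$

\begin{definition}[The operations]
Let $x\in H^p(X;\cZ)$ and put $y_j=\sigma_2^{2j}\rho x$. For $k\geq1$ define $\Psi_k(x)\in H^{p+4k}(X;\cZ\otimes\Q/\Z)$ by
\begin{equation}\label{Psi}
\Psi_k(x)=t_k\,\fP_k(\sigma_2)\cup x+\tfrac12\big(\sS^4+\sigma_2\sS^2\big)y_{k-1}
+\sum_{\ell\in\Pi_k}\frac{2\mu_{k-1}}{\ell^{\,2k/(\ell-1)}}\,P_\ell^{2k/(\ell-1)}x\;,
\end{equation}
where $t_k=(-1)^k2^{1-4k}\binom{2k}{k}\mu_{k-1}+\frac{k-1}{2}\in\Q/\Z$. For $k\geq1$ and $j\geq0$ put
$$
\Theta_{4k+1}(x)=\beta\Psi_k(x)\;,\qquad\Theta_{4j+2}(x)=Dy_j\;,\qquad\Theta_{4j+3}(x)=\sS^1Dy_j\;.
$$
\end{definition}

We have $\nu\binom{2k}{k}=\alpha(k)$ and $\alpha(k)-\alpha(k-1)=1-\nu(k)$. So by \eqref{Nmu} the element $t_k$ has order exactly $2^{\nu(k)+2}$, and the coefficient of the reduced power at $\ell$ has order exactly $\ell$. Hence \eqref{Psi} makes sense and $m_k\Psi_k=0$. For instance, $t_1=-\frac14$ and $t_2=\frac58$.

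\begin{lemma}[Reduction mod 2]\label{lem-red}
If $\sigma_1=0$, then
$$
\rho\,\Theta_{4k+1}(x)=z\,y_{k-1}+Sq^1(Sq^4+\sigma_2Sq^2)y_{k-1}=DSq^1D\,y_{k-1}\;.
$$
\end{lemma}
\begin{proof}
By \eqref{Browder} and the Leibniz rule, the Bockstein of $\fP_k(\sigma_2)$ reduces to $\sigma_2^{2k-2}z$. This gives the first equality. Let $y=y_{k-1}$, so that $Sq^1y=0$. Then $Sq^1Dy=Sq^3y+(Sq^1\sigma_2)y$, and
$$
DSq^1Dy=zy+Sq^2Sq^3y+\sigma_2Sq^3y+(Sq^1\sigma_2)Sq^2y\;.
$$
The relation $Sq^2Sq^3=Sq^1Sq^4+Sq^4Sq^1$ gives the second equality.
\end{proof}

\subsection{Cohomology of the universal example}\label{Sec-coh}

Let $B=K(\Z/2,2)$, with fundamental class $\sigma_2$. By Remark \ref{rem-red}, the universal example is the pair
$$
U=\big(B\times K(\Z,p),\,B\times *\big)
$$
with twist $(0,\sigma_2)$ and fundamental class $x\in H^p(U;\Z)$. We use CW structures of finite type with no relative cells below dimension $p$. Each statement below involves finitely many degrees, and we take $p$ so large that these lie in the stable range. Write $\sH^i(G)=H^{p+i}(U;G)$ and $\Theta_r=\Theta_r(x)$. Then $\sH^0(\Z)=\Z x$, the groups $\sH^i(\Z)$ are finite for $i>0$, and
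$$
\sM:=\sH^*(\F_2)=H^*(B;\F_2)\otimes\cA_2/\cA_2Q_0\;,\qquad \sH^*(\F_\ell)=\cA_\ell/\cA_\ell Q_0\quad(\ell\text{ odd})\;.
$$
Here $\cA_\ell$ is the Steenrod algebra and $Q_0,Q_1$ are the Milnor primitives. At every prime,
\begin{equation}\label{Margolis}
H(\cA_\ell/\cA_\ell Q_0;Q_0)=\F_\ell\ \text{ in degree }0\;,\qquad H(\cA_\ell/\cA_\ell Q_0;Q_1)=0\;.
\end{equation}
This is standard from \cite{Mi}: the dual algebra is a Koszul complex for the derivation $Q_0$, and its unit is a boundary for the derivation $Q_1$.

The Cartan formula gives $DD=Sq^1DSq^1$. So $Sq^1$ and $D$ make $\sM$ a module over the subalgebra $\cA(1)\subset\cA_2$ generated by $Sq^1$ and $Sq^2$, as in \cite{HJ}\cite{DY}.

\begin{lemma}[Cohomology at the prime 2]\label{lem-two}
\leavevmode
\pt{i} There is a splitting of $\cA(1)$-modules $\sM=F\oplus\bigoplus_{j\geq0}C_j$, where $F$ is free and $C_j\cong\Sigma^{4j}\cA(1)/\cA(1)Sq^1$ has basis $y_j$, $Dy_j$, $Sq^1Dy_j$, $DSq^1Dy_j$.
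\pt{ii} In positive degrees, $\sH^*(\Z)_{(2)}$ is generated by $\beta_2F$, the classes $\beta_2Dy_j$, and the classes $\Theta_{4k+1}$. Hence the kernel of $\rho$ in positive degrees is generated by the classes $2\Theta_{4k+1}$, and $2^{\nu(k)+2}$ kills $\sH^{4k+1}(\Z)_{(2)}$.
\end{lemma}
\begin{proof}
{\bf (i)} By Serre's theorem, $H^*(B;\F_2)=\F_2[b_0,b_1,\dots]$ with $b_0=\sigma_2$ and $b_{i+1}=Sq^{2^i}b_i$. For $i\geq2$ replace $b_i$ by $z_i=b_i+b_0^{2^{i-1}-1}b_1$. Then $z_2=z$ and
$$
Sq^1b_0=b_1\;,\qquad Sq^1z_2=0\;,\qquad Sq^1z_{i+1}=z_i^2\;.
$$
So the $Sq^1$-homology of $H^*(B;\F_2)$ has basis $\sigma_2^{2j}$, $\sigma_2^{2j}z$ for $j\geq0$. By \eqref{Margolis} and Lemma \ref{lem-red}, that of $\sM$ has basis $y_j$, $DSq^1Dy_j$. The second Milnor primitive acts on $\sM$ by
$$
Sq^1D+DSq^1=(Q_1+b_1)\otimes1+1\otimes Q_1\;,
$$
and it has no homology by \eqref{Margolis} and the K\"unneth formula.

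Since $Sq^1y_j=0$, the $y_j$ define a map $\bigoplus_j\Sigma^{4j}\cA(1)/\cA(1)Sq^1\to\sM$. The socle of the source is spanned by the top classes of the summands. These have nonzero images in distinct degrees, so the map is injective. Each summand is $Q_1$-acyclic, and its $Q_0$-homology is spanned by its bottom and top classes. The cokernel is thus bounded below and acyclic for $Q_0$ and $Q_1$. Such an $\cA(1)$-module is free \cite{AM}, so the injection splits.

{\bf (ii)} The map $\rho$ embeds $\sH^i(\Z)/2$ in $\ker Sq^1$. By (i), this kernel is spanned by $Sq^1F$ and the classes $Sq^1Dy_j$, $DSq^1Dy_{k-1}$ and $y_k$. All but the $y_k$ are reductions of the listed generators. For $k\geq1$ the class $y_k$ is not the reduction of a torsion class, since it pulls back nontrivially to $\CP^{2k}\times S^p$, whose cohomology is torsion-free. As $\sH^i(\Z)$ is finite for $i>0$, Nakayama's lemma finishes the proof.
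\end{proof}

The algebra $\cA(1)$ has basis $1$, $Sq^1$, $D$, $Sq^1D$, $DSq^1$, $Sq^1DSq^1=DD$, $DSq^1D$ and $DSq^1DSq^1=Sq^1DSq^1D$. Multiplying this basis on the left, we find that an element $f$ of a free module $F$ satisfies (cf. \cite{To})
\begin{equation}\label{Toda}
\begin{aligned}
Df=0&\ \Longrightarrow\ f\in DSq^1F\;, &\qquad DSq^1DSq^1f=0&\ \Longrightarrow\ Sq^1f\in Sq^1DF\;,\\
Sq^1Df=0&\ \Longrightarrow\ f\in DF\;, & DSq^1f=0&\ \Longrightarrow\ Sq^1f\in DSq^1DSq^1F\;.
\end{aligned}
\end{equation}

\begin{lemma}[Cohomology at odd primes]\label{lem-odd}
Let $\ell$ be odd and $Z=\ker Q_0\subset\sH^*(\F_\ell)$. For $i>0$, reduction identifies $\sH^i(\Z)_{(\ell)}$ with $Z^i$. This group is zero for $0<i<2\ell-1$ and is generated by $\beta_\ell P^1_\ell x$ for $i=2\ell-1$. The group $H^i(Z;Q_1)$ is $\F_\ell$ if $i=2j(\ell-1)+1$ with $j\geq2$, and is zero otherwise.
\end{lemma}
\begin{proof}
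Let $I=\operatorname{im}Q_0$. By \eqref{Margolis}, $Z/I$ is $\F_\ell$ in degree 0, so all $\ell$-torsion has order $\ell$. The first classes of positive degree are $P^1_\ell x$ and $Q_0P^1_\ell x$. This proves the first two claims. Now take $Q_1$-homology. The sequence $0\to Z\to\sH^*(\F_\ell)\xrightarrow{Q_0}I\to0$ and \eqref{Margolis} give $H^i(Z)\cong H^{i-2\ell+2}(I)$, which vanishes for $i<4\ell-3$. The sequence $0\to I\to Z\to\F_\ell\to0$ then gives $H^{2\ell-1}(I)=\F_\ell$ and $H^i(I)\cong H^i(Z)$ for $i>2\ell-1$. The last claim follows by induction on $i$.
\end{proof}

\subsection{The twisted Pontrjagin character and test manifolds}\label{Sec-RR}

Place $x$ in the integral row $n$, and let $U^i$ be the relative $(p+i)$-skeleton of $U$. An element $\xi\in\KO_\sigma^{p-n}(U^{r-1})$ has a leading term $N(\xi)x$ with $N(\xi)\in\Z$. The obstruction to extending $\xi$ over $U^r$ is a cocycle, with class $o(\xi)\in\sH^r(\pi_{n+r-1}\KO)$. By the construction of the AHSS, $Nx$ survives to $E_r$ if and only if $N=N(\xi)$ for some $\xi$. The representatives of $d_r(Nx)$ are then exactly the classes $o(\xi)$ with $N(\xi)=N$.

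Let $r=4k+1$. Since $B$ is rationally contractible, the twisted Pontrjagin character \cite[Sec. 2.1]{GS} takes values in ordinary rational cohomology. The pair $U^{4k}$ has rational cohomology only in degrees $p$ and $p+4k$. Hence
\begin{equation}\label{Phxi}
\Ph(\xi)=a(n)N(\xi)\,x-a(n+4k)\,[c(\xi)]
\end{equation}
for a rational cellular $(p+4k)$-cochain $c(\xi)$. As $\Ph$ commutes with connecting homomorphisms, the obstruction cocycle is $\pm\delta c(\xi)$. The sign depends only on the sign convention for $d_r$, which we choose so that
\begin{equation}\label{obs}
o(\xi)=\beta\big[c(\xi)\bmod\Z\big]\;.
\end{equation}

A \emph{test manifold} is a closed oriented manifold $M^{p+4k}$ with a class $x_M\in H^p(M;\Z)$. It comes with the map $f=(w_2M,x_M):M\to B\times K(\Z,p)$. Since $\beta:\sH^{4k}(\Q/\Z)\to\sH^{4k+1}(\Z)$ is an isomorphism, we may define
$$
\lambda_M:\sH^{4k+1}(\Z)\longrightarrow\Q/\Z\;,\qquad\lambda_M(\beta c)=\langle f^*c,[M]\rangle\;.
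$$

\begin{lemma}[Riemann-Roch pairing]\label{lem-RR}
If $w$ represents $d_{4k+1}(Nx)$, then
$$
\lambda_M(w)=\frac{a(n)N}{a(n+4k)}\,\big\langle\hat A(M)x_M,[M]\big\rangle\mod\Z\;.
$$
In particular, taking $N=0$, the map $\lambda_M$ vanishes on the boundaries of shorter differentials.
\end{lemma}
\begin{proof}
Write $w=o(\xi)$ and take $f$ cellular. Embed $M$ in a sphere with normal bundle $V$ of rank $s$. Then $w_2V=w_2M=f^*\sigma_2$. So the twisted Thom isomorphism and the collapse map send $f^*\xi$ to an element of $\pi_{n+4k}\KO$. The character of the twisted Thom class is the ordinary Thom class times $\hat A(V)^{-1}=\hat A(M)$. Indeed, this can be checked universally after pulling back along the rational equivalence $B\mathrm{Spin}(s)\to B\mathrm{SO}(s)$, where it is the formula of \cite{AH}. Therefore $\langle\hat A(M)\Ph(f^*\xi),[M]\rangle\in a(n+4k)\Z$. Now substitute \eqref{Phxi} and use \eqref{obs}.
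\end{proof}

\begin{lemma}[Projective spaces]\label{lem-test}
For each prime $\ell\mid m_k$ there is a test manifold $M=M_\ell$ for which the $\ell$-primary components of $\lambda_M(\Theta_{4k+1})$ and of $2\mu_{k-1}\langle\hat A(M)x_M,[M]\rangle$ in $\Q/\Z$ are equal. Their order is the $\ell$-part of $m_k$.
\end{lemma}
\begin{proof}
Let $h$ generate $H^2(\CP^d;\Z)$. We use the polynomial identity $\langle\hat A(\CP^d)e^{sh},[\CP^d]\rangle=\binom{s+(d-1)/2}{d}$.

Let $M_2=\CP^{2k}\times S^p$, with $x_M$ the generator from the sphere. Setting $s=0$ gives $\hat A[\CP^{2k}]=(-1)^k2^{-4k}\binom{2k}{k}$. Here $w_2=\rho h$, so $\fP_k(w_2)=h^{2k}$. Moreover $(Sq^4+hSq^2)h^{2k-2}=(k-1)h^{2k}$ mod 2, and the reduced powers vanish on $x_M$. Hence
$$
\lambda_{M_2}(\Theta_{4k+1})=t_k+\tfrac{k-1}2=2\mu_{k-1}\hat A[\CP^{2k}]\mod\Z\;,
$$
which has order $2^{\nu(k)+2}$.

For $\ell\in\Pi_k$ put $j=2k/(\ell-1)$. Let $M_\ell=(\CP^\ell)^j\times S^{p-2j}$, with $x_M$ the product of $h_1\cdots h_j$ and the generator from the sphere. Then $\langle P^j_\ell x_M,[M]\rangle=1$ and $\langle\hat A(M)x_M,[M]\rangle=\kappa^j$, where
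$$
\kappa=\frac1{\ell!}\prod_{i=1}^{(\ell-1)/2}(-i^2)
$$
is the coefficient of $s$ in $\binom{s+(\ell-1)/2}{\ell}$. The product is congruent to $(\ell-1)!$ mod $\ell$, so $\ell\kappa\equiv1$ in $\Z_{(\ell)}/\ell$. Both $\ell$-primary components therefore equal $2\mu_{k-1}/\ell^j$, which has order $\ell$.
\end{proof}

\section{Differentials on all pages}

\subsection{The twisted topological theory}\label{Sec-top}

After localizing at 2, we call \emph{primary} the differentials between consecutive nonzero rows. These are \eqref{GSformulas} and the differential $d_5$ on the rows $8t+4$. After localizing at an odd prime $\ell$, the primary differential is $d_{2\ell-1}$. Shorter differentials vanish at $\ell$, by Lemma \ref{lem-odd} and naturality. In each case no shorter differential enters the target, so a primary differential is a map between groups on the $E_2$-page.

\begin{lemma}[Possible values of the differentials]\label{lem-values}
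Localize the AHSS of $U$ at a prime.
\pt{i} If $x$ is placed in an integral row and $d_r$ is primary on that row, then $d_rx$ is a unit multiple of $\Theta_r$.
\pt{ii} Let $w$ lie in row $m$ and column $p+i$, with $i>0$, and suppose that the primary differential kills $w$. Modulo the image of the primary differential, $w$ is a multiple of $\Theta_i$ if $i\geq2$ and $m-i+1\equiv0\bmod4$, and is zero otherwise.
\end{lemma}
\begin{proof}
We first work at the prime 2.

{\bf (i)} On the rows $8t$ this is \eqref{GSformulas}. On the rows $8t+4$, Lemma \ref{lem-two} gives $d_5x=u\Theta_5+\beta_2f$ with $f\in F$ of degree 4. This class is killed by $d_2=D\rho$, so $DSq^1f=0$. By \eqref{Toda}, $Sq^1f$ lies in $DSq^1DSq^1F$, which vanishes in degree 5. As $F$ is free, $f\in Sq^1F$, and so $\beta_2f=0$. By Lemma \ref{lem-RR}, $\lambda_{M_2}(d_5x)=-\frac14$. Since $4\Theta_5=0$, the coefficient $u$ is odd. Lemma \ref{lem-red} and naturality now give, for every class in a row $8t+4$,
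\begin{equation}\label{rhod5}
\rho\,d_5=DSq^1D\rho\;.
\end{equation}

{\bf (ii)} We use the splitting of Lemma \ref{lem-two}, and apply \eqref{Toda} to the component in $F$.

\emph{Rows $8t+1$.} The kernel of $D$ is spanned by $DSq^1F=d_2\beta_2F$, the classes $DSq^1Dy_j=d_2\beta_2Dy_j$, and the classes $Dy_j=\Theta_{4j+2}$.

\emph{Rows $8t+2$.} Here $Sq^1Dw=0$. The kernel of $Sq^1D$ is spanned by $D\sM=\operatorname{im}d_2$ and the classes $Sq^1Dy_j=\Theta_{4j+3}$.

In an integral row write $w=u\Theta_{4k+1}+\epsilon\,\beta_2Dy_j+\beta_2f$ with $f\in F$, omitting terms of the wrong degree. Recall that $\ker\rho$ consists of multiples of the $\Theta_{4k+1}$.

\emph{Rows $8t+4$.} We have $\beta_2Dy_j=d_3y_j$. By \eqref{rhod5}, $DSq^1DSq^1f=0$, so $Sq^1f=Sq^1Dg$ for some $g\in F$. Thus $\beta_2f-d_3g\in\ker\rho$.

\emph{Rows $8t$.} The equation $D\rho w=0$ gives $\epsilon=0$ and $DSq^1f=0$. So $Sq^1f=DSq^1DSq^1g$ for some $g\in F$, and $\beta_2f-d_5\beta_2g\in\ker\rho$ by \eqref{rhod5}. This completes the proof at 2.

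Now let $\ell$ be odd. By Lemma \ref{lem-odd}, $d_{2\ell-1}x$ is a multiple of $\beta_\ell P^1_\ell x$, and it is nonzero by Lemmas \ref{lem-RR} and \ref{lem-test}. This proves (i). By naturality, the primary differential on $Z$ is a unit multiple of $Q_1$, so its homology is given by Lemma \ref{lem-odd}. Let $i=2j(\ell-1)+1$ with $j\geq2$. The class $\Theta_i$ reduces to a unit multiple of $Q_0P^j_\ell x=\pm Q_1P_\ell^{j-1}x$ (see \cite{Mi}), and hence is a $Q_1$-cycle. By Lemmas \ref{lem-RR} and \ref{lem-test} it is not a boundary. So it generates $H^i(Z;Q_1)$, which proves (ii).
\end{proof}

We can now prove the main result.

\begin{theorem}[Differentials on the integral rows]\label{thm-main}
Let $X$ be a CW pair with a twist $\sigma=(\sigma_1,\sigma_2)$. Let $x\in H^p(X;\cZ)$ lie in the integral row $n$, and let $r\geq2$.
\pt{i} \emph{(Formula)} The class $N^n_rx$ survives to $E_r$. If row $n+r-1$ is nonzero, then
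$$
d_r(N^n_r\,x)=\big[\Theta_r(x)\big]\;.
$$
\pt{ii} \emph{(Sharpness)} For the universal class on $U$, a multiple $Nx$ survives to $E_r$ only if $N^n_r\mid N$. For every $p\geq0$, the $2$-part of $N^n_r$ is already necessary for the generator of $H^p(B\times S^p,B\times*;\Z)$.
\pt{iii} \emph{(Completeness)} In the stable range of the AHSS of $U$, localized at any prime, the only nonzero differentials are the primary ones and those in {\rm (i)}.
\end{theorem}
\begin{proof}
By Remark \ref{rem-red} and naturality, it suffices to prove (i) for $U$. We drop the superscript $n$.

\emph{Survival and integral targets.} Suppose inductively that $N_rx$ survives to $E_r$. If the target row is zero or has coefficients $\Z/2$, then $N_{r+1}x$ survives to $E_{r+1}$. Let $r=4k+1$ and let $w$ represent $d_r(N_rx)$. Then $w$ is a cycle for all differentials. Localize at a prime $\ell$. We claim that
$$
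w\equiv u\,\Theta_r\quad\text{modulo boundaries of shorter differentials}
$$
for some $u\in\Z_{(\ell)}$. This is Lemma \ref{lem-values}(i) if $d_r$ is primary, and Lemma \ref{lem-values}(ii) if it is longer. If it is shorter, the target group is zero.

If $\ell\nmid m_k$, then $\Theta_r$ is locally zero and we may take $u=1$. If $\ell\mid m_k$, then \eqref{Nmu} and Lemmas \ref{lem-RR} and \ref{lem-test} give
$$
u\,\lambda_{M_\ell}(\Theta_r)=\lambda_{M_\ell}(w)=\lambda_{M_\ell}(\Theta_r)\;,
$$
and the order of this element is the $\ell$-part of $m_k$. Since $m_k\Theta_r=0$, we get $u\Theta_r=\Theta_r$. As this holds at every prime, $d_r(N_rx)=[\Theta_r]$, and this element of $E_r$ has order exactly $m_k$. So $N_{r+1}x$ survives to $E_{r+1}$, which completes the induction.

\emph{Targets with coefficients $\Z/2$.} Here $r=4k-2$ or $r=4k-1$, and $e_{4k-2}=e_{4k-1}=2$, $e_{4k}=1$. Suppose that $d_r(N_rx)=0$. Then $\frac12N_{4k+1}x$ survives to $E_{4k+1}$. By Lemmas \ref{lem-RR} and \ref{lem-test}, $\lambda_{M_2}$ sends a representative of its differential to an element of order $2^{\nu(k)+3}$. This contradicts Lemma \ref{lem-two}(ii). Hence $d_r(N_rx)\neq0$, and by Lemma \ref{lem-values} the only possible nonzero value is $[\Theta_r]$. This proves (i).

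We have shown that $d_r(N_rx)$ has order exactly $e_r$ for every $r$, which proves (ii) for $U$. Now consider $(B\times S^p,B\times*)$, which we read as $B$ when $p=0$. Its rational cohomology is concentrated in degree $p$, so Sec. \ref{Sec-RR} applies to it with the test manifold $M_2$ (read as $\CP^{2k}$ when $p=0$). The group $H^{4k+1}(B;\Z)$ is a summand of $\sH^{4k+1}(\Z)$, so the bound on the exponent also holds. The same two arguments show that $d_r(N_rx)$ has order equal to the 2-part of $e_r$.

For (iii), Lemma \ref{lem-values}(ii) and part (i) show that a class outside column $p$ which is killed by the primary differential is a boundary on some page. It therefore supports no differential. In column $p$, the $\Z/2$ rows are generated by $y_0$, on which the primary differentials are nonzero by Lemma \ref{lem-two}. The integral rows of that column are covered by (i) and (ii).
\end{proof}

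\begin{corollary}[The first new differentials]
On the rows $8t+4$, the differential $d_5$ is given on all classes by \eqref{d5}, and
$$
d_6(12x)=[D(\sigma_2^2\rho x)]\;,\qquad d_7(24x)=[\sS^1D(\sigma_2^2\rho x)]\;,\qquad d_9(48x)=[\beta\Psi_2(x)]\;.
$$
On the rows $8t$,
$$
d_3(2x)=[\sS^1D\rho x]\;,\quad d_5(4x)=[\beta\Psi_1(x)]\;,\quad d_9(48x)=[\beta\Psi_2(x)]\;,\quad d_{10}(5760x)=[D(\sigma_2^4\rho x)]\;.
$$
\end{corollary}

\begin{remark}[Classes of degree zero]\label{rem-zero}
For $p=0$ and $\sigma_1=0$ the universal example is $B$, whose reduced integral cohomology is 2-primary torsion. Odd factors can therefore be cancelled. Theorem \ref{thm-main}(i) holds for every $x\in\Z_{(2)}$ with $N^n_rx\in\Z$, where $\Theta_r(x)=x\,\Theta_r(1)$ and $\Psi_k(x)=x\,\Psi_k(1)$.
\end{remark}

We next restate the theorem for bundles of spectra. Let $\cK$ be the bundle of KO-modules over $B$ defined by the twist, and let $\cK[s,t]$ be its fiberwise Postnikov section in degrees $s$ to $t$. From $E_2$ on, the AHSS is the spectral sequence of the Postnikov tower \cite{Ma}. In the stable range, a twisted class on $U$ is a map over $B$ out of a shift of the constant bundle $H\Z$. So Theorem \ref{thm-main}(i) provides maps over $B$
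\begin{equation}\label{phi}
\Sigma^nH\Z\xrightarrow{\ \phi\ }\cK[n,n+r-2]\xrightarrow{\ \mathsf k\ }\Sigma^{n+r}H\pi_{n+r-1}\KO\;,\qquad\mathsf k\phi=\pm\Theta_r\;,
\end{equation}
where $\mathsf k$ is the k-invariant and $\phi$ has degree $N^n_r$ on $\pi_n$.

\begin{theorem}[Differentials from the $\Z/2$ rows to the integral rows]\label{thm-dual}
Let $m\equiv0\bmod4$, $r\geq2$ and $m-r\equiv1,2\bmod8$. Suppose that $y\in H^p(X;\Z/2)$ lies in row $m-r$ and survives to $E_{r+1}$. Then every representative $w\in H^{p+r+1}(X;\cZ)$ of $d_{r+1}y$ satisfies
$$
N_r^{4-m}\,w=\begin{cases}\beta_2\big(\sigma_2^{2j}\,Dy\big)& r=4j+2,\\ \beta_2\big(\sigma_2^{2j}\,D\sS^1y\big)& r=4j+3.\end{cases}
$$
\end{theorem}
\begin{proof}
We may assume $\sigma_1=0$. Let $I$ denote fiberwise Anderson duality. We have $IH\Z\simeq H\Z$ and $IH\Z/2\simeq\Sigma^{-1}H\Z/2$, and $I\KO\simeq\Sigma^{-4}\KO$ as KO-modules \cite{HS}. The twist is its own inverse, so $\Sigma^4I\cK\simeq\cK$. The functor $\Sigma^4I$ moves a layer $\Z$ from degree $i$ to degree $4-i$, and a layer $\Z/2$ from degree $i$ to degree $3-i$. It therefore reverses the Postnikov filtration of $\cK$. Applying it to \eqref{phi} with $n=4-m$ gives
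$$
\Sigma^{m-r-1}H\Z/2\xrightarrow{\ \mathsf k'\ }\cK[m-r+1,m]\xrightarrow{\ \psi\ }\Sigma^mH\Z\;.
$$
Here $\mathsf k'$ is the connecting map for the bottom layer of $\cK[m-r,m]$, and $\psi$ has degree $N^n_r$ on $\pi_m$. A representative $w$ of $d_{r+1}y$ is a class in the top layer whose image is $\pm\mathsf k'(y)$. Hence $N^n_rw=\pm\psi\mathsf k'(y)$.

It remains to dualize $\Theta_r$. Duality reverses composition and exchanges $\rho$ with $\beta_2$. It fixes $Sq^1$ and $Sq^2$, since these are the only nonzero constant mod 2 operations in their degrees. It also fixes multiplication by $\sigma_2$, the only nonzero operation of degree 2 over $B$ that vanishes on a fiber. Thus $\psi\mathsf k'$ is $\beta_2\sigma_2^{2j}D$ or $\beta_2\sigma_2^{2j}DSq^1$. These are killed by 2, so the sign plays no role.
\end{proof}

\begin{remark}[Scope of the formulas]\label{rem-scope}
If $x$ itself survives to $E_r$, Theorem \ref{thm-main} determines $N^n_r\,d_rx$. We do not give a formula for $d_rx$ in general, nor for the differentials beyond $d_2$ between two $\Z/2$ rows. These cannot be expressed by primary operations, even when $\sigma=0$. For example, $S^p\cup_{\eta^2}e^{p+3}$ and $S^p\vee S^{p+3}$ have the same primary operations for large $p$, but $d_3$ on row 0 is nonzero only for the first. The cones on Adams' elements of $\pi^s_{8k+1}$ detected by KO \cite{Ad2}, with $k\geq1$, show the same for $d_{8k+2}$ on rows 0 and 1.
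\end{remark}

\subsection{The twisted differential theory}\label{Sec-diff}

Let $X$ be a compact smooth manifold, triangulated, with a differential twist refining $\sigma$ as in \cite[Theorem 8]{GS}. Following \cite{GS}, we treat the flat and the geometric differentials separately. The flat ones are those of $\KO_\sigma(-;\R/\Z)$. Its coefficient groups $\pi_m$ are $\cZ\otimes\R/\Z$ for $m\equiv0\bmod4$ and $\Z/2$ for $m\equiv2,3\bmod8$. In the differential AHSS, $\pi_m$ appears at height $q=1-m$.

\begin{theorem}[Flat differentials]
Let $v\in H^p(X;\cZ\otimes\R/\Z)$ have coefficients in $\pi_n$, with $n\equiv0\bmod4$. The following multiples of $v$ survive to the indicated pages, and
$$
d_{4k+1}(N^n_{4k+1}v)=\pm\big[\Psi_k(\beta v)\big]\quad(k\geq1)\;,\qquad
d_{r+1}(N^n_rv)=\big[\Theta_r(\beta v)\big]\quad(n+r\equiv2,3\bmod8)\;.
$$
\end{theorem}
\begin{proof}
Assume $\sigma_1=0$ and smash \eqref{phi} with the Moore spectrum $\mathbb S\R/\Z$. This turns $H\Z$ into $H\R/\Z$ and $H\Z/2$ into $\Sigma H\Z/2$. It thus turns the Postnikov tower of $\cK$ into that of the flat theory. So $N^n_rv$ survives, and its differential is represented by $\pm\Theta'(v)$, where $\Theta'=\Theta_r\wedge1$. The connecting map $\partial:\mathbb S\R/\Z\to\Sigma\mathbb S$ gives $\partial\Theta'=\pm\Theta_r\beta$.

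On $H\Z/2$ the map $\partial$ is an equivalence, which proves the second formula. For $r=4k+1$, the difference $\Theta'\mp\Psi_k\beta$ lifts to a map $H\R/\Z\to\Sigma^{4k+1}H\R$ over $B$. This map is null, because $B$ is rationally contractible and the rational homology of $H\R/\Z$ lies in degree 0.
\end{proof}

The geometric differentials act on closed forms $\omega=\omega_0+\omega_4+\cdots$ with values in the flat line bundle $\cZ\otimes\R$. They come from the fiber sequence of sheaves that relates the flat theory, $\widehat{\KO}_\sigma$ and closed forms. Its connecting map sends $\omega$ to the image $\varepsilon(\omega)$ of its de Rham class under
$$
\varepsilon:\ \bigoplus_iH^{4i}(X;\cZ\otimes\R)\cong\KO^0_\sigma(X;\R)\longrightarrow\KO^0_\sigma(X;\R/\Z)\;.
$$
Thus $\omega$ survives to $E_r$ if and only if $\varepsilon(\omega)$ vanishes on the skeleton $X^{(r-1)}$. In that case $d_r\omega$ is the class of the leading term of $\varepsilon(\omega)$ on the $r$-cells, and we use this description to fix its sign.

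\begin{theorem}[Geometric differentials]\label{thm-geom}
Let $\omega$ be a closed form as above and let $x_i\in H^{4i}(X;\cZ)$.
\pt{i} Let $k\geq1$. If $[\omega_{4i}]=2a(4k)\mu_{k-i-1}\,x_i$ for $0\leq i<k$, then $\omega$ survives to $E_{4k}$, and $d_{4k}\omega$ is represented by
$$
\frac{[\omega_{4k}]}{a(4k)}+\sum_{i=0}^{k-1}\Psi_{k-i}(x_i)\ \in\ H^{4k}(X;\cZ\otimes\R/\Z)\;.
$$
\pt{ii} Let $r\equiv2,3\bmod8$. If $[\omega_{4i}]=a(4i)N^{4i}_{r-4i}\,x_i$ for $0\leq4i<r$, then $\omega$ survives to $E_r$, and $d_r\omega$ is represented by $\sum_{4i<r}\Theta_{r-4i}(x_i)\in H^r(X;\Z/2)$.

\smallskip\noindent When $\sigma_1=0$ and $\omega_0$ is an integer, one may take $x_0\in\Z_{(2)}$.
\end{theorem}
\begin{proof}
{\bf (i)} Fix $i<k$. By Theorem \ref{thm-main} for $n=4i$, there is a class $\xi$ on $U^{4(k-i)}$ with $N(\xi)=N^{4i}_{4(k-i)+1}$ and $o(\xi)=\beta\Psi_{k-i}(x)$. Since $\beta$ is injective here, \eqref{obs} shows that $c(\xi)\bmod\Z$ represents $\Psi_{k-i}(x)$. Pull $\xi$ back along a cellular map classifying $(\sigma_2,x_i)$, using Remark \ref{rem-red}. By \eqref{Nmu} and \eqref{Phxi}, we obtain $\xi_i\in\KO^0_\sigma(X^{(4k)})$ with
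$$
\Ph(\xi_i)=[\omega_{4i}]-a(4k)[c_i]\;,
$$
where $c_i\bmod\Z$ represents $\Psi_{k-i}(x_i)$. Now $\varepsilon\circ\Ph=0$. So on $X^{(4k)}$ we have $\varepsilon(\omega)=\varepsilon\big([\omega_{4k}]+a(4k)\sum_i[c_i]\big)$. This class is supported on the $4k$-cells. Its leading term is as stated, since the generator of $\pi_{4k}\KO$ has character $a(4k)$.

{\bf (ii)} In the same way we get $\xi_i\in\KO^0_\sigma(X^{(r-1)})$ with obstruction class $\Theta_{r-4i}(x_i)$. Since $4\nmid r-1$, there is no term of top degree, and $\Ph(\xi_i)=[\omega_{4i}]$. Thus $\xi=\sum_i\xi_i$ lifts $[\omega]$ over $X^{(r-1)}$. Such a lift refines $\varepsilon(\omega)$ to an element of $\KO^0_\sigma(X^{(r)},X^{(r-1)};\R/\Z)$ whose Bockstein is the obstruction cocycle of $\xi$. The Bockstein $\pi_r(\KO;\R/\Z)\to\pi_{r-1}\KO=\Z/2$ is an isomorphism, so the claim follows.

For the last assertion, take $\xi_0$ from a skeleton of $B$, using Remark \ref{rem-zero}.
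\end{proof}

If $\omega$ survives to the page in question, its components of lower degree are rational classes. So some positive multiple of $\omega$ always satisfies the hypothesis of the theorem.

\subsection{Applications}\label{Sec-apps}

\subsubsection*{\bf (I) Field quantization in type I string theory}
Let $X$ be connected, let $\sigma_1=0$, and regard $\sigma_2$ as the B-field. We ask when a closed form $G=G_0+G_4+G_8$ lifts to $\widehat{\KO}{}^0_\sigma(X)$.

\begin{proposition}[Quantization conditions]
\leavevmode
\pt{i} For $G_0\in\Z$ we have $d_2G=G_0\sigma_2$. For $G_0\in2\Z$ we have $d_3G=[\frac{G_0}2Sq^1\sigma_2]$. For $G_0\in4\Z$,
$$
d_4G=\Big[\tfrac12[G_4]-\tfrac{G_0}{16}\,\fP(\sigma_2)\Big]\;.
$$
\pt{ii} If $G_0=32$ and $[G_4]=2x$ with $x\in H^4(X;\Z)$, then $G$ survives to $E_8$ and
$$
d_8G=\Big[[G_8]-\tfrac14\fP(\sigma_2)^2-\tfrac14\fP(\sigma_2)\,x+\tfrac12\big(x^2+\sigma_2Sq^2\rho x\big)-\tfrac13P^1_3x\Big]\;.
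$$
\end{proposition}
\begin{proof}
Apply Theorem \ref{thm-geom}. In (ii) take $x_1=x$ and $x_0=\frac23$. The latter acts on classes of order dividing 8 as multiplication by 6, and $6t_2=-\frac14$ in $\Q/\Z$.
\end{proof}

\begin{remark}[The rank term]
The formula $d_4G=\frac12[G_4]$ of \cite[Prop. 20(ii)]{GS} is correct when $16\mid G_0$, but fails in general. Take $X=\CP^2$ and $\sigma_2=w_2$. A square root of the hyperplane bundle is a twisted real bundle of rank 2. Two copies of it have character $4\cosh(h/2)=4+\frac12h^2$. So a 4-form of period $\frac12$ can occur in a form that lifts, and \cite[Prop. 23, Cor. 24]{GS} need a hypothesis on $G_0$.
\end{remark}

\subsubsection*{\bf (II) The real period-index problem}
For a finite connected complex $X$ and $\sigma_2\in H^2(X;\Z/2)$, let $\operatorname{ind}_\R(\sigma_2)$ be the positive generator of the image of the rank map $\KO^0_{\sigma_2}(X)\to\Z$. It is the greatest common divisor of the ranks of the $\sigma_2$-twisted real vector bundles \cite{DK}.

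\begin{proposition}[Sharp bound for the real index]
If $\dim X\leq d$, then $\operatorname{ind}_\R(\sigma_2)$ divides the $2$-part of $N^0_{d+1}$. Equality holds for the $d$-skeleton of $K(\Z/2,2)$. For $d=4k+1$ this bound is $a(4k)2^{4k-\alpha(k)}$, and its first values are
$$
\begin{array}{c|cccccccc}
d&2&3,4&5,\dots,8&9&10&11,12&13,\dots,16&17\\ \hline
\text{bound}&2&4&16&128&256&512&2048&32768
\end{array}
$$
\end{proposition}
\begin{proof}
The class $\sigma_2$ is pulled back from the $d$-skeleton of $B$. An integer is the rank of a twisted class on that skeleton if and only if it survives to $E_{d+1}$ in the AHSS of $B$. Apply Theorem \ref{thm-main} with $p=n=0$, together with Remark \ref{rem-zero}.
\end{proof}

In particular, every B-field admits a twisted virtual bundle of rank 32 on complexes of dimension at most 8, and this fails in dimension 9.

\subsubsection*{\bf (III) The complex period-index problem}
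Testing on projective spaces also settles the complex problem. For a class $\gamma\in H^3(X;\Z)$ of order $n$ on a finite connected complex, $\operatorname{ind}(\gamma)$ is the greatest common divisor of the integers $N$ for which $\gamma$ is the class of a $\mathrm{PU}(N)$-bundle. By \cite[Theorem A]{AW2}, if $\dim X\leq2k+2$, then $\operatorname{ind}(\gamma)$ divides
$$
b(n,k)=n^k\prod_{\ell\mid n}\ell^{\,v_\ell(k!)}\;,
$$
where $\ell$ runs over primes and $v_\ell$ is the $\ell$-adic valuation.

\begin{proposition}[Sharpness of the Antieau-Williams bound]
Let $n\geq2$ and $k\geq1$, and let $X$ be a finite skeleton of $K(\Z/n,2)$ of dimension $2k+1$ or $2k+2$. The Bockstein $\gamma$ of the fundamental class $\iota$ has order $n$ and index $b(n,k)$.
\end{proposition}
\begin{proof}
Restriction to $X$ is injective on $H^3$, so $\gamma$ has order $n$. Let $P$ be a $\mathrm{PU}(N)$-bundle with class $\gamma$, so that $n\mid N$. Since $H^2(X;\Z)=0$, the Bockstein is injective on $H^2(X;\Z/N)$. The obstruction to lifting $P$ to $\mathrm{SU}(N)$ is therefore the image of $\pm\iota$ under $\Z/n\hookrightarrow\Z/N$.

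Pull $P$ back along a map $\CP^k\to X$ classifying $\pm h\bmod n$. For a suitable sign, the result is the projectivization of a vector bundle $E$ with $c_1(E)=\frac Nnh$. The class $\operatorname{ch}(E)e^{-c_1(E)/N}$ is a rational characteristic class of the projective bundle, so it comes from $X$. As $H^i(X;\Q)=0$ for $0<i\leq2k$, it equals $N$. Thus
$$
\operatorname{ch}(E)=Ne^{h/n}=N\sum_{i=0}^k\binom{1/n}{i}(e^h-1)^i\;.
$$
The classes $(e^h-1)^i$ form a basis of the image of $\operatorname{ch}$ on $K^0(\CP^k)$. Hence
$$
N\binom{1/n}{k}=\frac{N\,(1-n)(1-2n)\cdots(1-(k-1)n)}{n^k\,k!}
$$
is an integer. The factors $1-in$ are prime to $n$, so $b(n,k)\mid N$.
\end{proof}

This agrees with the results of \cite{AW1}\cite{Gu1}\cite{CG}. For $k=3$ and $4\mid n$, however, $b(n,3)$ is twice the upper bound stated in \cite{Gu2}, so the proposition contradicts that bound. The case $n=4$ can be checked by Riemann-Roch: the bundle $E$ on $\CP^3$ has $\langle\operatorname{ch}(E)\operatorname{Td},[\CP^3]\rangle=N\binom{13/4}{3}=\frac{195}{128}N$, which forces $128\mid N$.

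\end{document}
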